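# Exact quench dynamics of the one-dimensional Bose polaron and threshold-free temporal orthogonality catastrophe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations within the Gross Ansatz (GA) have indicated that the homogeneous one-dimensional Bose polaron undergoes a temporal orthogonality catastrophe once the bath-impurity repulsion sufficiently exceeds the intraspecies one. We prove that there is no such threshold. In the thermodynamic limit the GA overlap decays exponentially for every nonzero coupling of either sign, every finite impurity mass and every initial momentum, subsonic or supersonic. For a repulsive impurity at rest we solve the quench exactly and obtain the asymptotic condensate wavefunction and the decay rate at all couplings. The catastrophe is caused by a phase shift that supersonic radiation leaves in the bath, and it persists for interactions of finite range. All results concern the full nonlinear GA equations.

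## I. Introduction

A polaron is a particle dressed by the excitations of its host [1]. Ultracold gases allow this dressing to be tuned and followed in time [2]. For a weakly interacting one-dimensional (1D) Bose gas, a standard description is the Gross Ansatz (GA) [3,4], which keeps two-body bath-impurity correlations and neglects correlations within the bath.

A central observable after an interaction quench is the overlap $S(t)=\langle\Psi_0|\Psi(t)\rangle$. Its decay to zero is called the temporal orthogonality catastrophe [5]. Koutentakis, Mistakidis and Schmelcher [6] found this decay in GA simulations of the homogeneous gas when the bath-impurity coupling $g_{BI}$ is sufficiently larger than the intraspecies coupling $g_{BB}$. At weaker coupling the overlap appeared to stay finite. They attributed the catastrophe to dispersive shock waves associated with the zero range of the interaction.

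Truncated-Wigner simulations show decay already at moderate coupling [7]. Later numerical studies mapped out final velocities, soliton emission and long-lived oscillations [8,9]. Analytic results on the dressing dynamics exist for an ideal gas [10] and for baths described by phonons [11,12]. To our knowledge, the long-time overlap has not been determined for the nonlinear GA equations.

Away from the impurity, these equations reduce to the integrable Gross-Pitaevskii equation [13]. For even solutions, a static contact potential is an integrable Robin boundary condition [14], whose long-time behavior has been studied on a vanishing background [15]. Phase shifts produced by radiation on a finite background are known for smooth data without an impurity [16]. These results do not cover the quench, whose initial state has finite density and violates the Robin condition. They also do not cover a recoiling impurity, which breaks integrability.

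In this work we first solve the static repulsive problem exactly. We then prove exponential decay of the overlap for all couplings, masses and momenta. This second result requires no smallness assumption and no knowledge of the final state of the impurity.

Section II introduces the equations and the overlap, and Sec. III develops the Lax pair tools. Section IV treats static and moving impurities, and Sec. V concludes. Appendix A handles the zero-range and thermodynamic limits, Appendix B derives the static asymptotics, and Appendix C proves a trace inequality.

## II. Gross Ansatz equations and the time-dependent overlap

We consider $N_B$ bosons of mass $m_B$ and density $n_0$, with $g_{BB}>0$, and an impurity of mass $m_I$. The GA state is proportional to $e^{ip_Ix_I/\hbar}\prod_k\psi(x_k-x_I;t)$. Initially $\psi$ is uniform, and $g_{BI}$ is switched on at $t=0$.

Let $m_r$ be the reduced mass and $c=\sqrt{g_{BB}n_0/m_r}$. We measure lengths in $\hbar/(m_rc)$, velocities in $c$ and densities in $n_0$. The parameters are

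$$
h=\frac{g_{BI}}{2\hbar c},\qquad \nu=\frac{\hbar n_0}{m_rc},\qquad \mathcal M=\frac{m_Ic}{\hbar n_0},\qquad \beta_0=\frac{p_I}{m_Ic}. \tag{1}
$$

The drift term in the GA equation of Ref. [6] is removed by translating the coordinate by $X(t)$. In the thermodynamic limit this gives

$$
i\psi_t=-\tfrac12\psi_{xx}+\eta\psi+W(x-X)\psi,\qquad \dot X=\beta_0-\frac1{\mathcal M}\int j\,dx. \tag{2}
$$

Here $\eta=|\psi|^2-1$, $j=\mathrm{Im}(\bar\psi\psi_x)$ and $W=2h\delta(x)$, with $\psi(x,0)=1$ and $X(0)=0$. We write $u=\psi-1$.

The contact interaction is understood as the limit $\varrho\to0$ of smooth even potentials of one sign, supported in $[-\varrho,\varrho]$, with $\int W=2h$. Our results hold for every subsequential limit. For smooth $W$, the function $u$ is smooth and rapidly decaying.

Appendix A gives constants $E$, $M$ and $v_*$, independent of $t$ and $\varrho$, such that

$$
\tfrac12\int(|\psi_x|^2+\eta^2)\,dx\le E,\qquad |\psi|\le M,\qquad |\dot X|\le v_*. \tag{3}
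$$

It also shows that the overlap is

$$
|S(t)|=\exp\Big[-\frac\nu2\int|u(x,t)|^2dx\Big]. \tag{4}
$$

The overlap is therefore sensitive to the phase of the bath even where the density has relaxed. Below, $C$ denotes constants that may depend on the parameters in Eq. (1).

## III. Lax pair treatment of the bath

### A. The Jost solution

Wherever $W=0$, Eq. (2) is the compatibility condition of $\Phi_x=U\Phi$ and $\Phi_t=V\Phi$, with [13]

$$
U=-ik\sigma_3+Q,\qquad V=kU+\tfrac i2\sigma_3(Q_x-\eta),\qquad Q=\begin{pmatrix}0&\psi\\ \bar\psi&0\end{pmatrix}. \tag{5}
$$

Set $k=(z+1/z)/2$, $\kappa=(z-1/z)/2$ and $\Theta=\kappa(x+kt)$. When a point is specified by $k$, we choose $|z|\ge1$. For any function of $z$, a tilde means $\tilde F(z)=\overline{F(\bar z)}$.

The Jost solution $f=e^{i\Theta}F$ is defined by $F\to(-i/z,1)^T$ as $x\to+\infty$. We use the following standard properties, which follow from its Volterra equation [13]. For $u\in L^1$, $F$ is analytic for $\mathrm{Im}\,z>0$ and continuous up to $\mathbb R\setminus\{0,\pm1\}$. It depends continuously on $u$, and it tends to $(0,1)^T$ uniformly as $z\to\infty$ in the closed upper half-plane. A second solution is $\sigma_1\tilde f$, and

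$$
F(z)=-\frac iz\,\sigma_1\tilde F(1/z),\qquad F_2\tilde F_2-F_1\tilde F_1=1-z^{-2}. \tag{6}
$$

To the right of the potential, $f$ solves both Lax equations. At $t=0$ we have $F\equiv(-i/z,1)^T$, and $U,V$ are polynomial in $k$. Hence in this region $F$ extends analytically to all $z\ne0$, with $|F|\le Ce^{C|z|^2}$ for $|z|\ge1$ at each fixed point $(x,t)$.

Along a line of velocity $v$ outside the potential, Eq. (5) gives

$$
\frac d{dt}\big(|\Phi_1|^2-|\Phi_2|^2\big)=2\,\mathrm{Im}\,k\;\Phi^\dagger\big(2\,\mathrm{Re}\,k+v+i\sigma_3Q\big)\Phi. \tag{7}
$$

The matrix $i\sigma_3Q$ is Hermitian with eigenvalues $\pm|\psi|$. Thus the right side has a definite sign when $|2\,\mathrm{Re}\,k+v|>M$.

At fixed time, $\partial_x(|\Phi_1|^2-|\Phi_2|^2)=2\,\mathrm{Im}\,k\,|\Phi|^2$. Consequently $s=f_1/f_2$ satisfies $|s|<1$ for $\mathrm{Im}\,k>0$. It obeys

$$
s_x=\psi-2iks-\bar\psi s^2,\qquad s_t=V_{12}+2V_{11}s-V_{21}s^2. \tag{8}
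$$

Integrating the first equation from $+\infty$ and using Eq. (3), we find, uniformly in $x$ and $t$,

$$
|s|\le M/Y,\qquad |2iks-\psi|\le CY^{-1/2}\qquad(k=iY,\ Y\ge1). \tag{9}
$$

### B. Band-edge phases and the far field

In this subsection $W$ is smooth and $x>X(t)+\varrho$. At the band edges $z=k=\sigma=\pm1$ we have $|s|=1$. Define continuous phases $\chi_\sigma$, vanishing at $x=+\infty$, and deviations $w_\sigma$ by

$$
s=-i\sigma e^{i\chi_\sigma},\qquad \psi=e^{i\chi_\sigma}(1+w_\sigma).
$$

This is a Miura-type change of variables, related in spirit to the constructions of Ref. [17]. Both $\chi_\sigma$ and $w_\sigma$ vanish at $t=0$. Dropping the index, Eq. (8) becomes

$$
\chi_x=2\sigma\,\mathrm{Re}\,w,\qquad \chi_t+\sigma\chi_x=-\sigma\,\mathrm{Im}\,w_x-3(\mathrm{Re}\,w)^2-(\mathrm{Im}\,w)^2. \tag{10}
$$

Apart from a total derivative, the source is negative at every amplitude. Moreover $\eta=\sigma\chi_x+|w|^2$, so $\eta_t+j_x=0$ gives a conservation law for $|w|^2$ with flux $j+\sigma\chi_t$. Explicitly,

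$$
\partial_t|w|^2+\partial_x\big[\mathrm{Im}(\bar we^{-i\chi}\psi_x)-\sigma|w|^2\big]=0. \tag{11}
$$

We define

$$
D_\sigma(x,t)=\int_x^\infty|w_\sigma|^2dx'=\int_x^\infty\eta\,dx'+\sigma\chi_\sigma(x,t). \tag{12}
$$

Fix $T\ge\max(1,\varrho)$ and $Y\ge\max(2,v_*)$, and integrate Eq. (11) against $\omega=\min\{1,(x-\varrho-Yt)_+/(YT)\}$. The flux minus $Y|w|^2$ is at most

$$
|w||\psi_x|-(Y-1)|w|^2\le|\psi_x|^2/(2Y).
$$

Hence $\frac d{dt}\int\omega|w|^2\le E/(Y^2T)$. Since $\omega=1$ for $x\ge3YT$ and $t\le T$, we obtain

$$
D_\sigma(x,t)\le\frac{9ET^2}{x^2}\le\frac12\qquad(0\le t\le T,\ x\ge Y_0T), \tag{13}
$$

where $Y_0=\max(6,3v_*,\sqrt{18E})$.

The phases are bounded in this region as well. For $\Delta=\chi_+-\chi_-$, both $2|\sin(\Delta/2)|$ and $|\Delta_x|/2$ are at most $|w_+|+|w_-|$. Therefore

$$
\int_0^{|\Delta(x)|}2|\sin(\alpha/2)|\,d\alpha\le4(D_++D_-)\le4,
$$

which gives $|\Delta|\le\pi$. Equation (12) gives $\chi_++\chi_-=D_+-D_-$. We conclude that $|\chi_\pm|<\pi$ and

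$$
|u|\le|w_+|+|\chi_+|\le C(|w_+|+|w_-|)+\tfrac12|D_+-D_-|.
$$

Using Eq. (13) and its mirror image,

$$
\int_{|x|>YT}|u(x,T)|^2dx\le C\Big(1+\frac T{Y^3}\Big)\qquad(Y\ge Y_0). \tag{14}
$$

This estimate is uniform in $\varrho$ and holds in the contact limit.

## IV. Dynamical response: the temporal orthogonality catastrophe

### A. Dynamics of a static impurity

#### 1. Exact scattering data

Let $p_I=0$ and $h>0$, with any impurity mass. Then $X=0$ and $\psi$ is even. At $x=0^+$ the time equation of the Lax pair holds with $\psi_x=2h\psi$ (Appendix A), so $V_{12}=(k+ih)\psi$ and $V_{21}=(k-ih)\bar\psi$.

As in Ref. [14], the matrix $\mathcal K=\mathrm{diag}(k+ih,\,ih-k)$ satisfies $V(k)\mathcal K=\mathcal KV(-k)$. Thus

$$
\phi(0,t;z)=\mathcal K\sigma_1\tilde f(0,t;-z) \tag{15}
$$

solves the time equation. We extend it to $x>0$ by the spatial equation.

At $x=t=0$ it equals $(k+ih,\ i(k-ih)/z)^T$, while $f=(-i/z,1)^T$ and $\sigma_1\tilde f=(1,i/z)^T$. Comparing these vectors gives, for all $x,t\ge0$,

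$$
\phi=\frac{k(\kappa+ih)}{\kappa}\big(\sigma_1\tilde f+rf\big),\qquad r(z)=\frac{h}{k(\kappa+ih)}. \tag{16}
$$

This is the exact reflection coefficient of the quench. Its only pole in the upper half-plane is $z=i$, which will produce the polaron.

#### 2. Polaron formation and the phase profile

Appendix B derives from Eq. (16) that

$$
\lim_{t\to\infty}\ \sup_x\Big|\psi(x,t)-e^{i\theta(|x|/t)}\tanh(|x|+x_0)\Big|=0,\qquad \sinh2x_0=\frac1h, \tag{17}
$$

with

$$
\theta(y)=-\frac1\pi\int_{\alpha(y)}^\infty\ell\,d\alpha,\qquad
\ell=\ln\Big[1+\frac{h^2}{\sinh^2\!\alpha\,(\cosh^2\!\alpha+h^2)}\Big]. \tag{18}
$$

Here $\ell=-\ln(1-|r|^2)$ at $z=\pm e^{\pm\alpha}$. For $y\le1$ we set $\alpha(y)=0$. For $y>1$, it solves $\cosh2\alpha/\cosh\alpha=y$, which says that the Bogoliubov mode of wavenumber $2\sinh\alpha$ has group velocity $y$.

The hyperbolic tangent is the known static polaron [4,18]. No travelling solitons are emitted at any repulsive coupling. Each radiation mode lowers the phase of the bath that it has passed, and inside the sound cone the phase has the constant value

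$$
\theta_0=-\frac\pi4+\frac{\arccos^2h+\operatorname{arsinh}^2h}{\pi}. \tag{19}
$$

For $h>1$, $\arccos^2h$ means $-\operatorname{arcosh}^2h$. To obtain Eq. (19), differentiate Eq. (18) in $h$ and substitute $\tanh\alpha$ as the integration variable:

$$
\partial_h\int_0^\infty\ell\,d\alpha=\frac{2\arccos h}{\sqrt{1-h^2}}-\frac{2\operatorname{arsinh}h}{\sqrt{1+h^2}}.
$$

The phase $\theta_0$ decreases from $0$ to $-\pi/4$ as $h$ increases.

As an independent check, the energy assigned to the radiation by the usual trace formula is

$$
\frac4\pi\int_0^\infty\ell\,\kappa^2d\kappa=\frac43\big[(1+h^2)^{3/2}-1-h^3\big].
$$

In units of $\hbar cn_0$, this is exactly the quench energy $2h$ minus the polaron energy of Ref. [6].

#### 3. Time-dependent overlap

We insert Eq. (17) into Eq. (4) for $|x|\le Yt$, bound the remainder by Eq. (14), and let $Y\to\infty$. With physical units restored,

$$
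\Gamma\equiv\lim_{t\to\infty}\frac{-\ln|S(t)|}{t}=2n_0c\int_0^\infty[1-\cos\theta(y)]\,dy. \tag{20}
$$

Since $\ell$ increases with $h$ and $|\theta|\le\pi/4$, the rate is positive and strictly increasing in $g_{BI}$. It has a finite limit as $g_{BI}\to\infty$, obtained by setting $\ell=2\ln\coth\alpha$.

At weak coupling, $\theta_0=-h+O(h^2)$. The inequality $\ln(1+q)\le q$ gives $\int_1^\infty|\theta|\,dy=O(h^2)$. Hence

$$
\Gamma=\frac{n_0g_{BI}^2}{4\hbar^2c}\,[1+O(h)]. \tag{21}
$$

This explains the apparent threshold of Ref. [6]. In the units used there, $c\approx0.45$ and $g_{BB}=0.1$. Equation (21) gives $\Gamma t=1$ at the simulated time $t=400$ when $g_{BI}\approx0.07$, which is close to $g_{BB}$. For $g_{BI}=0.01$ the decay time is about $1.8\times10^4$. The observed crossover is therefore set by the observation time.

### B. Dynamics of a moving impurity

We now prove the general result. **For every $h\ne0$, every $0<\mathcal M<\infty$ and every $\beta_0$, there are constants $0<\Gamma_-\le\Gamma_+<\infty$ and $t_0$ such that**

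$$
e^{-\Gamma_+t}\le|S(t)|\le e^{-\Gamma_-t}\qquad(t\ge t_0). \tag{22}
$$

The first inequality follows from Eq. (14) and $|u|\le M+1$. For the second, we show that some radiation always escapes and that it necessarily shifts the phase.

#### 1. Fast radiation cannot be reabsorbed

We need a relation between $D_+$ and the spectral data. At a point to the right of a smooth potential, put

$$
b(z)=\frac{F_1+ie^{i\chi_+}F_2/z}{1-z^{-2}}.
$$

Appendix C proves

$$
D_+\ge\frac1{2\pi}\int_{\mathbb R\setminus[-1,1]}\ln(1+|b|^2)\,(1+1/z)^2\,dz. \tag{23}
$$

The function $\psi\equiv1$ does not solve Eq. (2) for $h\neq0$. After reflecting $x$ if necessary, the contact solution therefore has a point $P=(x_1,t_1)$ with $x_1>X(t_1)$ and $\psi(P)\ne1$. We claim that for every $k_0>1$ there is a $k_*$ with

$$
\mathrm{Re}\,k_*<-k_0,\qquad \mathrm{Im}\,k_*<0,\qquad |f_1(P;k_*)|>|f_2(P;k_*)|. \tag{24}
$$

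The argument is inspired by the theory of reflectionless operators [19].

Suppose Eq. (24) fails, and enlarge $k_0$ so that $2k_0>v_*+M$. Then $|F_1|\le|F_2|$ at $P$ throughout the lower left quadrant $\mathrm{Re}\,k<-k_0$.

The same inequality holds in the lower right quadrant $\mathrm{Re}\,k>k_0$. To see this, join the initial line to $P$ with velocity $-v_*$. This segment stays to the right of the impurity. Initially $|f_1|<|f_2|$, and Eq. (7) preserves the inequality for smooth potentials. It then passes to the contact limit.

In both quadrants, Eq. (6) now yields

$$
|F_2(z)|\,\big(|F_2(\bar z)|-|F_1(\bar z)|\big)\le2.
$$

The bracket tends to $1$ at infinity, so $F$ is bounded there. It is also bounded at infinity in the upper half-plane. In the remaining half-strip $|\mathrm{Re}\,k|\le k_0$, the growth bound $Ce^{C|z|^2}$ and the Phragmén-Lindelöf theorem make it bounded as well.

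Thus $F$ has a removable singularity at infinity, with value $(0,1)^T$. By Eq. (6), $F_2$ is then bounded near $z=0$. Liouville's theorem gives $F_2\equiv1$ and $F_1\equiv-i/z$. Equation (9) implies $\psi(P)=1$, a contradiction. This proves Eq. (24).

We next show that for every $v\ge v_*$ there is a constant $D_0>0$ with

$$
D_+\big(x_1+v(t-t_1),\,t\big)\ge D_0\qquad(t\ge t_1), \tag{25}
$$

uniformly for the smooth approximants of sufficiently small range.

Choose $k_0>\max\{1,(v+M)/2\}$ and take $k_*$ from Eq. (24). Choose a lower half-disc $\Omega$ containing $k_*$, with diameter $J\subset(-\infty,-k_0]$. For the approximants, $f(P)$ is uniformly bounded on $\overline\Omega$, and $|f_1|-|f_2|$ at $(P;k_*)$ is uniformly positive (Appendix A).

Let $\hat f$ solve the Lax pair along the ray in Eq. (25), with value $(-ie^{i\chi_+}/z,1)^T$ at time $t$. For $k\in\overline\Omega$, Eq. (7) shows that $|\hat f_2|^2-|\hat f_1|^2$ does not decrease backward in time. Hence $\hat s=\hat f_1(P)/\hat f_2(P)$ is analytic and satisfies $|\hat s|<1$.

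It follows that $Z=f_1(P)-\hat sf_2(P)$ is uniformly bounded on $\overline\Omega$, while $|Z(k_*)|$ is uniformly positive. The subharmonic function $\ln|Z|$ at $k_*$ is at most its boundary average with respect to harmonic measure, whose density on $J$ is bounded. Jensen's inequality then gives a positive lower bound on $\int_J|Z|^2dk$, independent of $t$ and $\varrho$.

For $k\in J$, the Wronskian of $f$ and $\hat f$ is constant along the ray and has modulus $(1-z^{-2})|b|$, with $b$ evaluated at time $t$. Also $|\hat f_2(P)|^2\ge1-z^{-2}$. Thus $|Z|\le|b|$. Since $Z$ is bounded, $|Z|^2\le C\ln(1+|b|^2)$ on $J$. Equation (23) now proves Eq. (25).

#### 2. Time-dependent overlap

Take $v=4Y_0+2$ in Eq. (25), and choose $Y_1\ge4Y_0$ with $9E/Y_1^2\le D_0/2$. For large $T$ and $T/2\le t\le T$, Eqs. (13) and (25) imply

$$
\int_{2Y_0T\le x-t\le Y_1T}|w_+|^2dx\ge D_0/2.
$$

Choose $0\le\varphi\le1$ equal to $1$ on $[2Y_0T,Y_1T]$, supported in $[Y_0T,2Y_1T]$, and with $\|\varphi'\|_2\le CT^{-1/2}$. Equation (10) gives

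$$
\frac d{dt}\int\varphi(x-t)\chi_+\,dx\le\int\varphi'(x-t)\,\mathrm{Im}\,w_+\,dx-\int\varphi(x-t)|w_+|^2dx.
$$

By Eq. (13), the first term is at most $CT^{-1/2}$. Integrating from $0$ to $T$,

$$
-\int\varphi(x-T)\chi_+(x,T)\,dx\ge\frac{D_0T}4-C\sqrt T.
$$

On the support of this integral, $|\chi_+|<\pi$, so $|u|\ge(2/\pi)|\chi_+|-|w_+|$. The Cauchy-Schwarz and triangle inequalities yield

$$
\|u(T)\|_2\ge\frac2\pi\,\frac{D_0T/4-C\sqrt T}{\sqrt{2Y_1T}}-1.
$$

The constants do not depend on $\varrho$, so this passes to the contact limit. With Eq. (4), it proves Eq. (22).

#### 3. The impact of the interaction range

Equation (22) also holds for a fixed smooth, even, compactly supported potential $W\ge0$, $W\not\equiv0$, with $xW'(x)\le0$. The proof above needs only a point outside the range of the potential at which $\psi\ne1$.

To find one, set $\xi=x-X$. Equation (2) and $\int\eta\,dx=0$ give the virial identity

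$$
\frac d{dt}\int\xi\,(j+\beta_0\eta)\,dx=\int\Big(|\psi_x|^2+\tfrac12\eta^2-\xi W'(\xi)|\psi|^2\Big)dx+\frac1{\mathcal M}\Big(\int j\,dx\Big)^2. \tag{26}
$$

The right side has a positive lower bound. Indeed, if its first two terms are small, then $|\psi|^2\ge1/2$ everywhere, and the third term is at least $h$. If $u$ vanished for $|\xi|>\varrho$ at all times, the integral on the left would stay bounded by Eq. (3). This is impossible, so the required point exists.

## V. Conclusions

Within the GA, the temporal orthogonality catastrophe of the homogeneous 1D Bose polaron has no coupling threshold. It occurs for every finite impurity mass and every initial velocity, and it does not require a zero-range interaction. Escaping radiation shifts the phase of a region whose length grows linearly in time, which makes the overlap decay exponentially. For a static repulsive impurity, Eqs. (17)–(20) give the asymptotic state and the rate at all couplings.

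These results have two limitations. For a moving impurity we obtain two-sided bounds, but not the value of the rate. In addition, the exponential law is a property of the GA, with the thermodynamic limit taken first. For an exact Hamiltonian bounded below, exponential decay cannot continue forever [20], and Luttinger-liquid theory predicts a power law for slow impurities [12]. Locating the crossover between these behaviors is a natural next problem. The condensate phase in Eq. (19) offers a separate prediction for matter-wave interferometry.

## Appendix A: Zero-range and thermodynamic limits

For smooth $W$, let $\mathcal E=\frac12\int(|\psi_x|^2+\eta^2)dx$. Equation (2) conserves

$$
\tfrac12\mathcal M\dot X^2+\mathcal E+\int W(x-X)|\psi|^2dx=\tfrac12\mathcal M\beta_0^2+2h.
$$

Since $\int|\eta|\,\big|\partial_x|\psi|\big|\,dx\le\mathcal E$, we have $\sup|\psi|^2\le C(1+\mathcal E^{2/3})$. This proves Eq. (3) for either sign of $h$. Furthermore,

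$$
\frac d{dt}\int(1+x^2)|u|^2=2\int x\,\mathrm{Im}(\bar uu_x)-2\int(1+x^2)(\eta+W)\,\mathrm{Im}\,u,
$$

and $|\eta|\le(M+1)|u|$. Gronwall's inequality bounds this weighted norm on finite time intervals, uniformly in $\varrho$.

The derivative $u_t$ is bounded in $H^{-1}$. By compactness, a subsequence converges in $L^1\cap L^2\cap L^\infty$, locally uniformly in time, and $X$ converges too. The limit solves Eq. (2) in distributions.

The same estimates hold on a ring of length $L$, uniformly in $L$. There $N_B=\nu L$ and $L^{-1}\int|\psi|^2=1$, so

$$
|S|^2=\Big|\frac1L\int\psi\Big|^{2N_B}=\Big[1-\frac1L\int|u|^2+\frac1{L^2}\Big|\int u\Big|^2\Big]^{\nu L}.
$$

Since $\int u$ stays bounded, $L\to\infty$ gives Eq. (4).

The growth bound on $f(P;z)$ is also uniform in $\varrho$. By Eq. (3) and averaging, some segment of velocity $-v_*$ ending at $(x',t_1)$, with $x'\in[x_1,x_1+1]$, has $\int|\psi_x|\,dt\le C$. Integrate the Lax pair along it and then along $x$ to $P$. Montel's theorem and continuity in $u\in L^1$ give locally uniform convergence of $f(P;z)$ for all $z\ne0$.

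Finally, let $p_I=0$. For smooth $W$ we have $\psi_x(0,t)=0$. The vector $\Xi=f_t-Vf$ vanishes for $x>\varrho$ and satisfies $\Xi_x=U\Xi-iW\sigma_3Qf$. Since $\int_0^\varrho W=h$, it follows that $\Xi(0)\to ih\sigma_3Qf$. This is the substitution $\psi_x=2h\psi$ used in Sec. IV A.

## Appendix B: Long-time limit for the static impurity

We use the scalar factor of the Deift-Zhou method [16,21]. A weak-convergence argument replaces steepest descent and accommodates the slow decay of $r$.

Set $R=re^{2i\Theta}$ and

$$
A=\tilde F_2+RF_1,\qquad B=\tilde F_1+RF_2. \tag{B1}
$$

These functions are analytic in the closed upper half-plane except at $0$ and $i$. By Eqs. (15) and (16) and the Volterra equation started at $x=0$, $(A,B)\to(1,0)$ uniformly at infinity. Equation (6) gives $A(z)=(i/z)\tilde B(1/z)$, and the same relation with $A$ and $B$ exchanged. In particular, $A$ and $F_2$ are $o(1/|z|)$ at the origin.

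**Uniform bounds.** For $\mathrm{Im}\,k>0$, the ratio $s_-=B/A=\phi_2/\phi_1$ satisfies $|s_-|<1$. At $x=0$ this follows from Eq. (15), because $h>0$, and the spatial equation preserves it for $x>0$. Its Riccati equation gives $s_-=O(1/Y)$ at $k=iY$. Thus

$$
\mathcal G=\frac{1+ss_-}{1-ss_-}=\frac{AF_2+BF_1}{1-z^{-2}}
$$

has positive real part, and $\mathcal G(iY)=1+O(Y^{-2})$. For real $|k|>1$, Eqs. (6) and (B1) give

$$
\mathrm{Re}\,\mathcal G=1-|r|^2+\frac{|B|^2+(1-|r|^2)|F_1|^2}{1-z^{-2}}.
$$

The Poisson integral of $\mathrm{Re}\,\mathcal G$ is at most $\mathrm{Re}\,\mathcal G(iY)$. Multiply this inequality by $\pi Y$, subtract $\pi Y$, and let $Y\to\infty$. Using $dk=(1-z^{-2})dz/2$ and the symmetries, we obtain

$$
\int_{|z|>1}\!\big[|B|^2+(1-|r|^2)|F_1|^2\big]dz=\int_{|z|<1}\!\big[|A|^2+(1-|r|^2)|F_2|^2\big]dz\le4+2\int_{|k|>1}\!|r|^2dk. \tag{B2}
$$

This bound is independent of $x$ and $t$.

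The other components are controlled by Eq. (6) and $|A|^2-|B|^2=(1-|r|^2)(1-z^{-2})$. Also $1-|r|^2$ is comparable to $\kappa^2/k^2$. Hence, with $m=z(z^2-1)/(z+i)^4$, the functions $mF_1$ and $mF_2$ are uniformly bounded in the Hardy space $H^2$ of the upper half-plane. So are $mA$ and $mB$ after multiplication by $(z-i)/(z+i)$.

**Weak limits.** Take any sequence with $x\ge0$ and $t\to\infty$. Pass to a subsequence on which $x/t\to y\in[0,\infty]$, $e^{-2x}$ converges, and these Hardy functions converge weakly. They then converge locally uniformly in the open half-plane.

The derivative $\Theta_z=(k/z)[x+t(2k-1/k)]$ tends to $-\infty$ on

$$
I=\{z<0:\ 2|k|-1/|k|>y\}
$$

and to $+\infty$ elsewhere on the real axis, apart from finitely many points. Define

$$
d(z)=\exp\Big[\frac1{2\pi i}\int_I\frac{\ell(\zeta)\,d\zeta}{\zeta-z}\Big].
$$

On the real axis, $|d|^2=(1-|r|^2)^{-1}$ on $I$ and $|d|=1$ elsewhere. The function $d$ is bounded, except for growth $O(|z+1|^{-1})$ when $y\le1$. The substitution $\zeta\to1/\zeta$ gives

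$$
\tilde d(1/z)/d(z)=\overline{d(0)}=e^{i\theta(y)}. \tag{B3}
$$

By Eq. (B1), on the real axis,

$$
H\equiv dA-\overline{F_2/d}=\begin{cases}dRF_1&\text{off }I,\\ dR\bar B&\text{on }I.\end{cases} \tag{B4}
$$

Localize $R$ with a smooth cutoff avoiding $0$, $\pm1$ and the endpoints of $I$. Nonstationary phase shows that its negative-frequency part tends to zero in $L^2$ off $I$, and its positive-frequency part does so on $I$. The integral of a product of two $H^2$ functions vanishes. Therefore $H$ tends weakly to zero on these sets.

The limits of $dA$ in the upper half-plane and of $\tilde F_2/\tilde d$ in the lower half-plane thus have the same boundary values $G$. Equation (B2) gives $\int|G|^2dz/(1+z^2)<\infty$. Since $d$ is outer, both limits belong to the Smirnov class after removal of the pole at $i$. A Smirnov function with $L^2$ boundary values is in $H^2$ [22]. The two limits therefore join analytically across the real axis, and the weighted bound forces

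$$
G(z)=G_\infty+\frac{\gamma}{z-i}.
$$

**Normalization.** Let $q=(z^2-1)(z-i)/(z+2i)^4$. By Eq. (B2) and $r=O(z^{-2})$, the product $qH$ is bounded in $L^2$ and has uniformly small $L^1$ tails. Hence $\int qH\,dz\to0$.

Before taking the limit, close the contour upward for $q(dA-1)$ and downward for $q(\tilde F_2/\tilde d-1)$. Only the pole at $-2i$ contributes. In the limit,

$$
0=\operatorname*{Res}_{z=-2i}\,q(G-1)=G_\infty-1.
$$

**The polaron pole.** We have $\operatorname{Res}_{i}r=-ih/(1+h)$, $e^{2i\Theta(i)}=e^{-2x}$ and $F_1(i)=-\overline{F_2(i)}$. The residue of Eq. (B1) gives

$$
\gamma=2i\Lambda\,(1+i\gamma/2),\qquad \Lambda=\frac{h|d(i)|^2}{2(1+h)}\lim e^{-2x}.
$$

Therefore $G(0)=1+i\gamma=(1-\Lambda)/(1+\Lambda)$.

If $x\to\infty$, then $\Lambda=0$. Otherwise $y=0$, and

$$
\ln|d(i)|^2=\frac1{2\pi}\int_{\mathbb R}\ln\frac{(\kappa^2+1)(\kappa^2+h^2)}{\kappa^2(\kappa^2+1+h^2)}\,\frac{d\kappa}{1+\kappa^2}=\ln\frac{2(1+h)}{1+\sqrt{1+h^2}}.
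$$

In both cases $\Lambda=\lim e^{-2(x+x_0)}$, so $G(0)=\lim\tanh(x+x_0)$.

Finally, Eqs. (6) and (B3) give

$$
izs=\frac{\tilde F_2(1/z)}{F_2(z)}\longrightarrow e^{i\theta(y)}\frac{G(1/z)}{\tilde G(z)}.
$$

Let $z\to i\infty$ and use the uniform estimate in Eq. (9). This yields $\psi\to e^{i\theta(y)}G(0)$. The sequence was arbitrary and $\theta$ is continuous on $[0,\infty]$, which proves Eq. (17).

## Appendix C: The trace inequality

This is a sum-rule argument of Deift-Killip type [23]. Fix a point to the right of a smooth potential. Write $\chi=\chi_+$ and $N=\int_x^\infty\eta\,dx'$, and define

$$
a(z)=\frac{F_2-ie^{-i\chi}F_1/z}{1-z^{-2}}=F_2\,\frac{1-ie^{-i\chi}s/z}{1-z^{-2}}.
$$

It has no zeros in the domain $|z|>1$, $\mathrm{Im}\,z>0$, because $|s|<1$ there. On the real axis, Eq. (6) gives $|a|^2=1+|b|^2$. The definition of $\chi$ makes $a$ regular at $z=1$, and it has at most a simple pole at $z=-1$.

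From $\partial_x\ln F_2=i/z+\bar\psi s$ and Eq. (8), we obtain $F_2=1+iN/z+O(z^{-2})$. Thus

$$
\mathcal L(z)\equiv\ln a+\frac{i\chi}2=\frac{i\chi}2+\frac{iN}z+O(z^{-2}).
$$

On the upper unit semicircle $z=e^{i\vartheta}$, Eq. (6) gives

$$
ae^{i\chi/2}=\frac{\mathrm{Im}(ze^{i\chi/2}F_2)}{\sin\vartheta},
$$

so $\mathrm{Im}\,\mathcal L$ is a multiple of $\pi$. We claim that it is nonnegative.

At $z=1$ we have $s=-i\bar F_2/F_2$. Continuity from $x=+\infty$ gives $\arg F_2=-\chi/2$. For real $z>1$, the remaining factor of $a$ has positive real part. Hence $\mathrm{Im}\,\mathcal L(1)=0$. Moving counterclockwise along the semicircle and passing outside each zero of $a$ increases the argument by a positive multiple of $\pi$, which proves the claim.

Now integrate $\mathcal L(z)(1+1/z)^2$ around the domain and take real parts. The large semicircle contributes $-\pi(N+\chi)=-\pi D_+$. Therefore

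$$
\pi D_+=\int_{\mathbb R\setminus[-1,1]}\ln|a|\,(1+1/z)^2dz+\int_0^\pi\mathrm{Im}\,\mathcal L(e^{i\vartheta})\,(2+2\cos\vartheta)\,d\vartheta.
$$

Dropping the last, nonnegative term proves Eq. (23).
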